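\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}

\begin{document}

\title*{The Arithmetic of the Strategy in Backward Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\abstract{A backward orbit is fixed by a present state and a strategy, the list of inverse branches that it follows. This work asks what survives of the remote past when the number that codes the strategy carries a small error. For mixing piecewise monotone interval maps of topological entropy $\log a$, we prove that the true and the mistaken origins become independent, in mean square over the error, whenever $a$ is neither a Pisot nor a Salem number. No Markov partition is assumed. Outside a set of values of $a$ of Hausdorff dimension zero, this holds for almost every error, with correlations $O(e^{-cn/\log n})$ after $n$ steps. For tent maps with a Pisot slope, including the full tent map, the two origins stay correlated for every error.}

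\section{Introduction}

In a chaotic system, a small error in the present destroys our knowledge of the distant future \cite{Lorenz}. Pellicer-Lostao and L\'opez-Ruiz \cite{PL} proposed a counterpart for the past. They numbered the strategies of the full skew tent map and plotted the origin of each backward orbit against its number. From these plots they concluded that a slight change of strategy leads to a very different origin. Rigorous work on backward orbits has counted the possible pasts \cite{Hurley,NP} and described a random past \cite{MR}. It does not compare two pasts with neighboring numbers.

The closest theorems come from tilings, because the numbered strategies tile a line. Solomyak \cite{Sol} proved that a self-similar tiling flow on the line is weakly mixing exactly when its expansion is not a Pisot number. Lee and Solomyak \cite{LS} extended the necessity of the Pisot condition beyond finite local complexity. Bufetov and Solomyak \cite{BS} obtained log-H\"older spectral estimates for self-similar flows, which on our time scale correspond to decay like a power of $n$. All these results need finitely many tile shapes, so the expansion is an algebraic integer. They apply to Markov maps, and thus to only countably many tent maps. Frettl\"oh, Garber and Ma\~nibo \cite{FGM} constructed tilings with infinitely many tile lengths and asked which conditions on the expansion exclude eigenvalues in their systems.

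This work studies every mixing piecewise monotone map, with entropy $\log a$. It takes sensitivity in a strong sense: the mistaken origin must become independent of the true one. Theorem~\ref{th1} proves this for all $a$ other than Pisot and Salem numbers, transcendental values included. Theorem~\ref{th2} gives a nearly exponential rate outside a set of dimension zero. Both cover maps with a dense critical orbit, which is the situation for almost every tent map \cite{BM}. Theorem~\ref{th3} shows that an arithmetic restriction is necessary, and that the example of \cite{PL} is one of the exceptions.

\section{Backward Trajectories of Interval Maps}
\label{sec2}

Let $F:I\to I$ be a continuous, topologically mixing map of a compact interval with $b$ laps of monotonicity. By Parry's theorem \cite{Parry}, $F$ is conjugate to a map with slopes $\pm a$, where $\log a$ is its topological entropy. We work in this coordinate. Label the laps $0,\dots,b-1$ in any order, and let $g_s$ be the inverse of $F$ on lap $s$.

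A \textbf{strategy} from the present state $X_0=x$ is a sequence $s_1s_2\ldots$ for which all the points $X_{-i}=g_{s_i}(X_{1-i})$ are defined. For a word $w=s_1\ldots s_n$, put $g_w=g_{s_n}\circ\dots\circ g_{s_1}$. The point $X_{-n}=g_wx$ is the \textbf{origin}. Sums over symbols or words always run over those that are admissible at the given point, and $N_n(x)$ is the number of admissible words of length $n$.

Let $\mathcal C_k$ be the set of the first $k$ images of the endpoints of the laps, so that $\#\mathcal C_k\le(b+1)k$. Put $\mathcal C=\bigcup_k\mathcal C_k$ and $I^*=I\setminus\mathcal C$. Present states are taken in $I^*$, and then all their preimages lie in $I^*$. Call an open interval \textbf{$k$-free} if it misses $\mathcal C_k$. All points of a $k$-free interval have the same admissible words of length $j\le k$, and $g_w$ maps it onto a $(k-j)$-free interval.

We use two classical facts. First, every nondegenerate interval is mapped onto $I$ by some iterate of $F$ \cite{Ruette}. Second \cite{HK,Liverani}, $F$ has an exact invariant probability $\mu=\rho\,dx$ of entropy $\log a$. Its density has bounded variation and is bounded away from zero. Moreover, for some $\lambda<1$, the operator $\mathcal L\varphi(x)=a^{-1}\sum_s\varphi(g_sx)$ satisfies
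\begin{equation}\label{gap}
\Big\|\mathcal L^n\varphi-\rho\int\varphi\,dx\Big\|_\infty\le C\lambda^n\|\varphi\|_{BV}.
\end{equation}
Here and below, $C$ and $c$ are positive constants that may depend on $F$ and on the observables, but not on the point, the time or the frequency.

The function $\mathcal L^n1=a^{-n}N_n$ is constant on $n$-free intervals. It therefore converges uniformly on $I^*$, and we fix the version of $\rho$ for which the limit is $|I|\rho$. Then $\rho$ is continuous on $I^*$, the identity $\mathcal L\rho=\rho$ holds at all points of $I^*$, and
\begin{equation}\label{free}
|\rho(x)-\rho(x')|\le C\lambda^k\quad\text{if $x,x'$ lie in one $k$-free interval.}
\end{equation}
If $\varphi$ is continuous on $I^*$, then (\ref{gap}) also holds at every point of $I^*$.

\section{The Number of a Strategy as a Parameter}
\label{sec3}

Changing one early symbol does not produce a butterfly effect. If two strategies agree after step $k$, their origins differ by at most $|I|a^{k-n}$, since each $g_s$ contracts. In the coordinates of \cite{PL} the bound is $\max(\alpha,1-\alpha)^{n-k}$. So the sensitivity to a single symbol reported there concerns only the last few symbols. The parameter to perturb is the number of the strategy.

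List the admissible words of length $n$ in lexicographic order, and let $r_n\in\{0,\dots,N_n-1\}$ be the rank of $s_1\ldots s_n$. For full branches, $r_n=\sum_i s_ib^{n-i}$ and $N_n=b^n$, as in \cite{PL}. Table~\ref{tab} shows an example in which some words are forbidden.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$r_3$ & $0$ & $1$ & $2$ & $3$\\ \hline
$s_1s_2s_3$ & $000$ & $001$ & $100$ & $101$\\ \hline
$X_{-1}$ & $1/5$ & $1/5$ & $-1/5$ & $-1/5$\\ \hline
$X_{-2}$ & $8/15$ & $8/15$ & $4/5$ & $4/5$\\ \hline
$X_{-3}$ & $14/45$ & $-14/45$ & $2/15$ & $-2/15$\\ \hline
\end{tabular}
\caption{The strategies of length three from $X_0=7/10$ for $F(x)=1-\frac32|x|$ on $[-\frac12,1]$. Symbol $0$ selects the positive preimage.}
\label{tab}
\end{table}

For $y$ in lap $s$, put $d(y)=\sum_{s'<s}\rho(g_{s'}Fy)$. Since
$r_n=\sum_{i\le n}\sum_{s<s_i}N_{n-i}(g_sX_{1-i})$, dominated convergence gives the \textbf{number of the strategy},
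\[
u=\lim_{n\to\infty}\frac{r_n}{N_n(x)}=\frac1{\rho(x)}\sum_{i\ge1}a^{-i}d(X_{-i}).
\]

This number has a geometric description. Give each word $w$ of length $n$ the tile $[t_w(x),\,t_w(x)+\rho(g_wx))$, where
\[
t_w(x)=\sum_{w'<w}\rho(g_{w'}x)=\tau_n(g_wx),\qquad \tau_n(y)=\sum_{i=0}^{n-1}a^i\,d(F^iy).
\]
Because $\mathcal L\rho=\rho$, these tiles fill $[0,a^n\rho(x))$, and each tile expanded by $a$ is the union of the tiles of its one-symbol extensions. Up to endpoints, a strategy begins with $w$ exactly when $a^n\rho(x)u$ lies in the tile of $w$. Thus each $u\in[0,1)$ determines a backward orbit $X_{-n}(u)$.

The word $w$ occupies a set of numbers of length $p_w(x)=a^{-n}\rho(g_wx)/\rho(x)$, which lies between $ca^{-n}$ and $Ca^{-n}$. Write $P^n\varphi(x)=\sum_wp_w(x)\varphi(g_wx)$. By (\ref{gap}), for $\varphi$ of bounded variation and continuous on $I^*$,
\begin{equation}\label{mix}
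\sup_{I^*}|P^n\varphi-\mu(\varphi)|\le C\lambda^n\|\varphi\|_{BV}.
\end{equation}
In particular, for uniformly distributed $u$, the law of $X_{-n}(u)$ tends to $\mu$.

Now let the number be recorded with an error $\delta$, added modulo one. The true and the mistaken origins have correlation
\[
C_n(\delta)=\int_0^1\varphi(X_{-n}(u))\,\overline{\psi(X_{-n}(u+\delta))}\,du-\mu(\varphi)\overline{\mu(\psi)} .
\]

\begin{definition}
The map $F$ is \textbf{sensitive to the strategy} if $\int_0^1|C_n(\delta)|^2d\delta\to0$ for every present state $x\in I^*$ and all Riemann integrable $\varphi,\psi$.
\end{definition}

The integral may be restricted to any interval $(0,\delta_0)$. So in a sensitive map, most errors of arbitrarily small size leave no correlation between the two origins.

\section{Interval Maps moving Backwards}

Recall that an algebraic integer $a>1$ is a \textbf{Pisot number} if its other conjugates lie in the open unit disc. It is a \textbf{Salem number} if they lie in the closed disc and at least one lies on the circle. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to the integers.

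\subsection{Measuring the Correlation between Origins}

Fix a Lipschitz function $\varphi$ with $\mu(\varphi)=0$. For $\omega\in\mathbb R$ put
\[
f_n(x)=\int_0^1\varphi(X_{-n}(u))\,e(\omega a^n\rho(x)u)\,du,\qquad B_n(\omega)=\sup_{I^*}|f_n|.
\]
Splitting the integral according to the first $m$ symbols gives
\begin{equation}\label{rec}
f_{j+m}(x)=\sum_{|w|=m}p_w(x)\,e(\omega a^jt_w(x))\,f_j(g_wx).
\end{equation}
This is an analogue of the matrix Riesz products of \cite{BS}. It shows that $|f_{j+m}|\le P^m|f_j|$, so $B_n(\omega)$ decreases to a limit $\beta(\omega)$. Direct integration gives $B_0(\omega)\le C\min(1,1/|\omega|)$.

By (\ref{rec}) with $j=0$, each $f_n$ has bounded variation and is continuous on $I^*$. Applying (\ref{mix}) to $|f_n|$ yields
\begin{equation}\label{beta}
\beta(\omega)\le\|f_n\|_{L^1(\mu)}\quad\text{for every } n.
\end{equation}
Every Fourier coefficient of $u\mapsto\varphi(X_{-n}(u))$ equals $f_n(x)$ for some $\omega$. Parseval's identity therefore gives
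\begin{equation}\label{pars}
\int_0^1|C_n(\delta)|^2d\delta\le\|\psi\|_\infty^2\,\sup_\omega B_n(\omega)^2 .
\end{equation}
If $\mu(\varphi)\ne0$ and $\psi$ is Lipschitz, subtracting the mean of $\varphi$ changes $C_n$ by only $O(\lambda^n)$, by (\ref{mix}).

\begin{lemma}\label{red}
If $\beta(\omega)=0$ for all $\omega\neq0$ and all Lipschitz $\varphi$ of mean zero, then $F$ is sensitive to the strategy.
\end{lemma}

\begin{proof}
By (\ref{mix}), also $\beta(0)=0$. The functions $B_n$ are continuous in $\omega$ and decrease to zero, so they converge uniformly on compact sets by Dini's theorem. As $B_n(\omega)\le C/|\omega|$, they converge uniformly on $\mathbb R$. Now (\ref{pars}) proves the claim for Lipschitz observables.

If $\varphi$ is Riemann integrable and $\varphi'$ is Lipschitz, the convergence in law of $X_{-n}(u)$ gives $\int_0^1|\varphi-\varphi'|^2(X_{-n}(u))\,du\to\mu(|\varphi-\varphi'|^2)$. This limit can be made arbitrarily small, and the same holds for $\psi$. The Cauchy--Schwarz inequality finishes the proof. \qed
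\end{proof}

\subsection{Sensitivity of Backward Evolution with the Number}

The usual way to prove $\beta(\omega)=0$ is to find cancellation between two identical tiles. When $\mathcal C$ is dense, there need be no interval of states with identical tiles. We argue instead that a surviving frequency would force the system to have too much entropy.

We need the following formula of Yuzvinskii (see \cite{LSW}). Let $R\in\mathbb Z[z]$ be nonzero, with leading coefficient $r$ and roots $z_i$. Let $K_R\subset\mathbb T^{\mathbb Z}$ be the group dual to $\mathbb Z[z^{\pm1}]/(R)$. Then the shift on $K_R$, with Haar measure, has entropy $\log M(R)$, where $M(R)=|r|\prod_i\max(1,|z_i|)$.

\begin{theorem}\label{th1}
The map $F$ is sensitive to the strategy in each of these cases:

\noindent{\rm(a)} $a$ is neither a Pisot nor a Salem number;

\noindent{\rm(b)} $a$ is not a Pisot number and $\mathcal C$ is not dense in $I$.
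\end{theorem}

\begin{proof}
By Lemma~\ref{red}, we may suppose that $\beta(\omega)>0$ for some $\varphi$ and some $\omega\ne0$, and seek a contradiction.

\emph{Step 1: an eigenfunction.} Let $\mathcal B$ be the Borel $\sigma$-algebra. Let $V_j$ be the closed subspace of those $E\in L^2(\mu)$ for which $e(\omega\tau_j)E$ is $F^{-j}\mathcal B$-measurable. Since $\tau_{j+1}=\tau_j+a^jd\circ F^j$, we have $V_{j+1}\subset V_j$.

The conditional expectation of a function $h$ on $F^{-j}\mathcal B$ is $(P^jh)\circ F^j$, and (\ref{rec}) says that $f_j=P^j(e(\omega\tau_j)f_0)$. Hence the orthogonal projection of $f_0$ onto $V_j$ is $e(-\omega\tau_j)\,f_j\circ F^j$. By (\ref{beta}), its norm is at least $\beta(\omega)$.

These projections converge to a nonzero $E\in\bigcap_jV_j$. The function $|E|$ is measurable for every $F^{-j}\mathcal B$, so it is constant by exactness. Normalize it so that $|E|=1$.

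\emph{Step 2: the space of backward orbits.} Give $\Omega=\{(y,v):0\le v<\rho(y)\}$ the area measure, and define
\[
\widehat F(y,v)=\big(Fy,\ (d(y)+v)/a\big).
\]
Since $\mathcal L\rho=\rho$, this map is invertible up to null sets, and it preserves area. Its iterates are $\widehat F^j(y,v)=(F^jy,\,a^{-j}(\tau_j(y)+v))$. The first coordinate of $\widehat F^{-n}(x,v)$ is $X_{-n}(v/\rho(x))$, and this backward orbit determines $v$. So $\widehat F$ is the natural extension of $(F,\mu)$ and has entropy $\log a$.

For $\xi\in\mathbb R$, let $\mathcal H(\xi)$ consist of the measurable functions $Y$ on $\Omega$ with $|Y|=1$ such that, for every $j\ge0$ and some function $G_j$,
\[
Y\circ\widehat F^{-j}(x,v)=G_j(x)\,e(-\xi a^jv).
\]
By Step 1, $Y(y,v)=E(y)e(-\omega v)$ belongs to $\mathcal H(\omega)$. These classes have four properties.
\begin{itemize}
\item Multiplying functions adds their frequencies $\xi$, and conjugation changes the sign of $\xi$.
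\item Composition with $\widehat F^{\mp1}$ sends $\mathcal H(\xi)$ into $\mathcal H(a^{\pm1}\xi)$.
\item If $\xi\ne0$, each member has mean zero. Indeed its mean equals that of $G_j(x)e(-\xi a^jv)$, which is $O(a^{-j}/|\xi|)$ for every $j$.
\item Members of $\mathcal H(0)$ have the form $G_j\circ F^j$ for every $j$, so they are constant.
\end{itemize}

\emph{Step 3: entropy.} Put $Y_k=Y\circ\widehat F^{-k}$ for $k\in\mathbb Z$. This stationary process is a factor of $\widehat F^{-1}$, so its entropy is at most $\log a$. For $Q=\sum q_kz^k\in\mathbb Z[z^{\pm1}]$ we have
\[
Y^Q:=\prod_kY_k^{q_k}\in\mathcal H(\omega Q(a)).
\]
The means of the functions $Y^Q$ are the Fourier coefficients of the law of the process.

Suppose that $a$ is transcendental. Then $Y^Q$ has mean zero for every $Q\neq0$. So the $Y_k$ are independent and uniform on the circle, and the process has infinite entropy. This is impossible.

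Thus $a$ is algebraic. Let $R\in\mathbb Z[z]$ be its primitive minimal polynomial. The function $Y^R$ is constant. Multiplying $Y$ by a constant $\zeta$ of modulus one multiplies $Y^R$ by $\zeta^{R(1)}$, and $R(1)\ne0$. So we may assume that $Y^R=1$.

By Gauss's lemma, $Q(a)=0$ exactly when $Q\in(R)$. Hence $Y^Q=1$ for $Q\in(R)$, and $Y^Q$ has mean zero otherwise. The law of the process is therefore Haar measure on $K_R$, and Yuzvinskii's formula gives $M(R)\le a$.

The root $a$ alone contributes a factor $a$ to $M(R)$. So $R$ has leading coefficient $\pm1$, and its other roots lie in the closed unit disc. Thus $a$ is a Pisot or Salem number, which proves (a).

\emph{Step 4: a free interval.} For (b) we adapt the return word argument of \cite{Sol,BS}. It uses the inequality
\begin{equation}\label{two}
|p+p'e(\theta)|\le p+p'-4\min(p,p')\|\theta\|^2\qquad(p,p'>0),
\end{equation}
which follows from $(p+p')^2-|p+p'e(\theta)|^2=4pp'\sin^2\pi\theta$.

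Let $J$ be an open interval that misses $\mathcal C$. By (\ref{free}), $\rho$ is constant on every $g_wJ$, so all points of $J$ have the same tilings. Since $\varphi$ is Lipschitz, $|f_j(y)-f_j(y')|\le Ca^{-j}$ for $y,y'\in J$.

Choose $m$ such that $F^m$ maps each of two disjoint subintervals of $J$ onto $I$. There are then an open interval $J_0\subset J$ and words $w<w'$ of length $m$ with $g_wJ_0,\ g_{w'}J_0\subset J$. On $J_0$, the difference $\ell=t_{w'}-t_w$ is a positive constant. Apply (\ref{two}) to these two terms of (\ref{rec}). This gives
\[
|f_{j+m}|\le(1-c\|\omega\ell a^j\|^2)B_j+Ca^{-j}\quad\text{on } J_0 .
\]
Choose $m'$ with $F^{m'}J_0=I$. Every point has a preimage of order $m'$ in $J_0$, with weight at least $ca^{-m'}$. Hence, with a smaller $c$,
\begin{equation}\label{prod}
B_{j+m+m'}\le(1-c\|\omega\ell a^j\|^2)B_j+Ca^{-j}.
\end{equation}
As $B_j\ge\beta(\omega)>0$, summing over $j$ gives $\sum_j\|\omega\ell a^j\|^2<\infty$.

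Pisot's theorem \cite{Salem} states that if $a>1$, $z\neq0$ and $\sum_j\|za^j\|^2<\infty$, then $a$ is a Pisot number. This proves (b). \qed
\end{proof}

\subsection{Speed at which the Past is Lost}

To obtain a rate, we need the numbers $\|za^j\|$ to be large at a positive proportion of times. The next lemma is the argument of Erd\H os and Kahane (see \cite{PSS}). We recall its proof in the form used here.

\begin{lemma}\label{EK}
There is a set $\mathcal E\subset(1,\infty)$ of Hausdorff dimension zero with the following property. If $a>1$ and $a\notin\mathcal E$, there is $\varepsilon\in(0,1/2)$ such that, for all large $N$,
\[
\sum_{\varepsilon N\le j\le N}\|za^j\|^2\ge\varepsilon N\qquad\text{whenever } a^{-\varepsilon N}\le|z|\le a^{\varepsilon N}.
\]
\end{lemma}

\begin{proof}
Let $1<A\le a\le A'$ and $z\in[1,a]$. Write $za^j=K_j+\eta_j$, with $K_j$ a nearest integer. Expanding, we find $M=M(A,A')$ such that
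\[
|a-K_{j+1}/K_j|\le MA^{-j},\qquad |K_{j+2}-K_{j+1}^2/K_j|\le M\max_{0\le i\le2}|\eta_{j+i}| .
\]
Given $K_j$ and $K_{j+1}$, there are at most $M+1$ choices for $K_{j+2}$. There is only one if the maximum is below $1/(2M)$.

If $\sum_{j=0}^N\eta_j^2<\gamma N$, the maximum reaches $1/(2M)$ for at most $12M^2\gamma N$ indices. So there are at most $Ce^{\sigma N}$ possible sequences $(K_j)_{j\le N}$, where $\sigma\to0$ as $\gamma\to0$. Each confines $a$ to an interval of length $CA^{-N}$. The values of $a$ for which this happens for infinitely many $N$ thus form a set of dimension at most $\sigma/\log A$. Intersect these sets over $\gamma>0$, and take a countable union over $[A,A']$, to define $\mathcal E$.

For $a\notin\mathcal E$ there is $\gamma\in(0,1)$ with $\sum_{j=0}^N\|za^j\|^2\ge\gamma N$ for all large $N$ and all $z\in[1,a]$. Take $\varepsilon=\gamma/2$. A number $z$ in the stated range has $|z|=z_0a^i$, with $z_0\in[1,a]$ and $|i|\le\varepsilon N+1$. The sum in the statement omits at most $3\varepsilon N+4$ terms of the sum for $z_0$, each at most $1/4$. The claim follows. \qed
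\end{proof}

\begin{theorem}\label{th2}
Let $a\notin\mathcal E$, and let $\varphi,\psi$ be Lipschitz. Uniformly in $x\in I^*$, for $n\ge2$,
\[
\int_0^1|C_n(\delta)|^2d\delta\le Ce^{-cn/\log n}.
\]
If $\mathcal C$ is not dense, the bound improves to $Ce^{-cn}$. In both cases, for each $x\in I^*$ and almost every $\delta$, we have $C_n(\delta)=O(e^{-cn/\log n})$, and the law of $(X_{-n}(u),X_{-n}(u+\delta))$ converges to $\mu\times\mu$.
\end{theorem}

\begin{proof}
We may assume $\mu(\varphi)=0$. By (\ref{pars}) and the monotonicity of $B_n$, it suffices to bound $B_{2N}(\omega)$ uniformly in $\omega$ for large $N$. Take $\varepsilon$ from Lemma~\ref{EK}.

\emph{Extreme frequencies.} If $|\omega|\ge a^{\varepsilon N/2}$, then $B_0(\omega)\le Ca^{-\varepsilon N/2}$. If $|\omega|\le a^{-\varepsilon N/2}$, take $k=\lfloor\varepsilon N/4\rfloor$. Then $|f_k-P^k\varphi|\le C|\omega|a^k$, so $B_k(\omega)$ is exponentially small in $N$ by (\ref{mix}). From now on, $|\omega|$ lies between these two bounds.

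\emph{Nearly equal tilings.} Fix an integer $K$ with $\lambda^{K-1}\le a^{-4}$. Call the components of $I\setminus\mathcal C_{KN}$ coarse cells, and those of $I\setminus\mathcal C_{2KN}$ fine cells. There are $O(N)$ cells of each kind.

Let $y,y'\in I^*$ lie in one coarse cell, and let $|w|\le N$. Then (\ref{free}) gives $|\rho(g_wy)-\rho(g_wy')|\le Ca^{-4N}$. There are at most $Ca^N$ words of each such length, so
\begin{equation}\label{tile}
|t_w(y)-t_w(y')|\le Ca^{-3N}.
\end{equation}
Use (\ref{rec}) to express $f_j$ through $f_0$, and recall that $|\omega|\le a^N$ and that $\varphi$ is Lipschitz. This gives
\begin{equation}\label{near}
|f_j(y)-f_j(y')|\le Ca^{-j}\qquad(j\le N).
\end{equation}

\emph{Pairing the strategies.} Let $m$ be the least integer with $a^m\ge N^2$ and $\lambda^m\le N^{-2}$, so that $m=O(\log N)$. For each fine cell $U$, choose $x_U\in U\cap I^*$. At least $ca^m$ words of length $m$ are admissible on $U$, and each sends $U$ into a single coarse cell.

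Pair off the words that send $U$ into the same coarse cell. At most $O(N)$ words are left over, so there are at least $ca^m$ pairs. To a pair $w<w'$ attach the distance $\ell=t_{w'}(x_U)-t_w(x_U)$, which lies in $[c,Ca^m]$. For $x\in U$, let $q_j(x)$ be the average of $\|\omega\ell a^j\|^2$ over the pairs of $U$.

Apply (\ref{two}) to each pair of terms in (\ref{rec}). By (\ref{near}), the two values of $f_j$ differ by at most $Ca^{-j}$. By (\ref{tile}), their relative phase is $\omega\ell a^j+O(a^{-N})$. Since every weight is at least $ca^{-m}$, we get
\[
|f_{j+m}(x)|\le(1-cq_j(x))B_j+Ca^{-j}\qquad(j\le N).
\]
The function $q_j$ is constant on fine cells and bounded by $1/4$, so $\|q_j\|_{BV}\le CN$. By (\ref{mix}), $P^mq_j\ge\mu(q_j)-C/N$. Going back $m$ further steps, we obtain
\begin{equation}\label{block}
B_{j+2m}\le\big(1-c\,\mu(q_j)+C/N\big)B_j+Ca^{-\varepsilon N}\qquad(\varepsilon N\le j\le N).
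\end{equation}

\emph{Iteration.} The distances $\ell$ do not depend on $j$. For large $N$, Lemma~\ref{EK} applies to every $z=\omega\ell$. Averaging over the pairs and over $x$ gives $\sum_{\varepsilon N\le j\le N}\mu(q_j)\ge\varepsilon N$. Some residue class modulo $2m$ contributes at least $\varepsilon N/(2m)$ to this sum. Iterating (\ref{block}) along that class gives
\[
B_{2N}\le Ce^{-cN/m}+CNa^{-\varepsilon N}\le Ce^{-cN/\log N}.
\]
If $\mathcal C$ is not dense, use (\ref{prod}) in place of (\ref{block}). Its step $m+m'$ is fixed, so the same iteration gives $B_{2N}\le Ce^{-cN}$.

Finally, Chebyshev's inequality and the Borel--Cantelli lemma give the bound for almost every $\delta$, with a smaller $c$. Applying it to a countable dense family of Lipschitz observables gives the convergence in law. \qed
\end{proof}

\subsection{The Tent Maps with a Predictable Past}

We now turn to the exceptional slopes. For a finite set $\mathcal C$, the next statement is a concrete form of the known existence of eigenfunctions for Pisot tilings \cite{Sol}.

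\begin{theorem}\label{th3}
Let $a$ be a Pisot number and let $\mathcal C$ be finite. For each $\eta>0$ there is a step function $\varphi$, with $|\varphi|=1$ and $|\mu(\varphi)|\le\eta$, that has the following property. For each $x\in I^*$ there are integers $k_n$ such that
\[
\big|\varphi(X_{-n}(u+\delta))-e(k_n\delta)\,\varphi(X_{-n}(u))\big|\le2\eta
\]
for all large $n$ and all $u,\delta$. In particular, $F$ is not sensitive to the strategy.
\end{theorem}

\begin{proof}
The density $\rho$ is constant on each component of $I^*$. By $\mathcal L\rho=\rho$, its values form a positive eigenvector, with eigenvalue $a$, of the primitive integer matrix that counts inverse branches between components. This eigenvector is unique up to scale. So, for some $\omega_0>0$, the finitely many values of $\omega_0\rho$ and $\omega_0d$ lie in $\mathbb Z[a]$.

Traces of algebraic integers are integers, and the other conjugates of $a$ have modulus below one. Hence there is $\vartheta<1$ with $\|\omega_0a^i\rho\|+\|\omega_0a^id\|\le C\vartheta^i$ for all $i\ge0$.

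Take $L$ large, and put $\omega=\omega_0a^{-L}$ and $\varphi=e(\omega\tau_{2L})$. Let $n\ge2L$ and $y=X_{-n}(u)$. Then $a^n\rho(x)u=\tau_n(y)+v$ with $0\le v<\rho(y)$, and therefore
\[
\omega a^n\rho(x)u=\omega\tau_{2L}(y)+\sum_{i=2L}^{n-1}\omega_0a^{i-L}d(F^iy)+\omega v .
\]
The sum is within $C\vartheta^L$ of an integer, and $\omega v\le Ca^{-L}$. Also $\omega a^n\rho(x)$ is within $C\vartheta^L$ of an integer $k_n$, and $k_n\to\infty$. For $L$ large enough, we conclude that $|\varphi(X_{-n}(u))-e(k_nu)|\le\eta$ for all $u\in[0,1)$.

This gives the stated inequality. Integrating in $u$ and letting $n\to\infty$ gives $|\mu(\varphi)|\le\eta$. With $\psi=\varphi$, it follows that $|C_n(\delta)|\ge1-2\eta-\eta^2$ for all $\delta$ and all large $n$. \qed
\end{proof}

Every mixing unimodal map is conjugate to a tent map $T_a(x)=1-a|x|$ on $[1-a,1]$, with $\sqrt2<a\le2$. Here $\mathcal C$ is the orbit $c_k=T_a^k(0)$, $k\ge1$.

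\begin{corollary}
Let $\sqrt2<a\le2$, and suppose that $a$ is not a Salem number for which $T_a$ has a dense critical orbit. Then $T_a$ is sensitive to the strategy if and only if $a$ is not a Pisot number.
\end{corollary}

\begin{proof}
If $a$ is not Pisot, apply Theorem~\ref{th1}. If $a$ is Pisot, we argue as in \cite{Schmidt}. The numbers $c_{k+1}=1\pm ac_k$ are algebraic integers of $\mathbb Q(a)$ with $|c_k|\le1$. Their conjugate corresponding to $a'\neq a$ is bounded by $1/(1-|a'|)$. There are only finitely many such integers, so Theorem~\ref{th3} applies. \qed
\end{proof}

For example, the slopes $3/2$, $\sqrt3$ and $\pi/2$ are sensitive, while the golden mean is not. The skew tent map of \cite{PL} has $a=2$ for every $\alpha\in(0,1)$. An error in the number may move its origin far away, but the mistaken origin never becomes independent of the true one.

\section{Conclusions}

The butterfly effect has a counterpart for the past, provided that the error affects the number of the strategy. Its presence is governed by the arithmetic of the entropy. When $a$ is neither a Pisot nor a Salem number, the mistaken origin becomes independent of the true one, on average over the error. Outside a set of slopes of dimension zero, this holds for almost every error and at a nearly exponential speed. The full tent map, where the idea arose, is an exception, and so is every mixing tent map with a Pisot slope.

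Some cases remain undecided. Among tent maps, the only one is a Salem slope with a dense critical orbit, and we do not know whether such a slope exists. For maps with more laps, Pisot slopes with $\mathcal C$ infinite are also open here. The sensitivity results concern typical errors rather than a prescribed one, and we do not know whether the logarithm in Theorem~\ref{th2} can be removed.

\end{document}
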